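# Kerov's central limit theorem for all test functions of finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** By Kerov's theorem, the deviation of a Plancherel random Young diagram with $n$ boxes from the limit shape is asymptotically Gaussian when integrated against a polynomial. We show that a test distribution with no jump in its primitive at the edges $\pm2$ obeys this theorem if and only if the predicted variance is finite. For test distributions of class $H^{-1/2}$ all exponential moments converge, and the fluctuation field converges in $H^{-s}$ for every $s>0$. We also prove that the uniform distance from the rescaled diagram to the limit shape is $(\log n+O(\log\log n))/(\pi\sqrt n)$.

**Contents.** §0. Introduction. §1. Linear statistics and the discrete Bessel kernel. §2. Tilted measures and depoissonization. §3. The exponential bound. §4. The central limit theorem. §5. The converse. §6. The uniform distance to the limit shape. §7. Discussion. References.

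## §0. Introduction

**Main result.** Our notation follows Ivanov and Olshanski [IO]. Let $M_n(\lambda)=\dim^2\lambda/n!$ be the Plancherel measure on Young diagrams with $n$ boxes, with expectation $\langle\,\cdot\,\rangle_n$. Let $y=\lambda(x)$ be the boundary of $\lambda$ in the rotated coordinates, and $\bar\lambda(x)=n^{-1/2}\lambda(n^{1/2}x)$. The limit shape $\Omega(x)$ equals $\frac2\pi(x\arcsin\frac x2+\sqrt{4-x^2})$ on $[-2,2]$ and $|x|$ elsewhere. Put
$$\Delta^{(n)}(x)=\tfrac{\sqrt n}2\big(\bar\lambda(x)-\Omega(x)\big),\qquad \Delta(2\cos\theta)=\frac1\pi\sum_{k\ge2}\frac{\xi_k}{\sqrt k}\sin k\theta,$$
where the $\xi_k$ are independent standard Gaussians and $\Delta=0$ outside $[-2,2]$. Kerov's theorem [Ke1], [IO, Theorem 7.1] states that $\int\varphi\Delta^{(n)}\to\int\varphi\Delta$ in distribution for every polynomial $\varphi$.

The function $\Delta^{(n)}$ is Lipschitz and compactly supported. So it can be paired with the distribution $\varphi=f'$ for any real $f\in L^1_{\rm loc}(\mathbb R)$, by setting
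$$X_n(f)=-\int f(x)\,(\Delta^{(n)})'(x)\,dx .$$
The corresponding pairing with $\Delta$, and its variance, are
$$X(f)=\sum_{k\ge2}\sqrt k\,\hat f_k\,\xi_k,\qquad V(f)=\sum_{k\ge2}k\hat f_k^{\,2},\qquad \hat f_k=\frac1\pi\int_0^\pi f(2\cos\theta)\cos k\theta\,d\theta .$$
We set $V(f)=\infty$ if $f(2\cos\theta)$ is not integrable. Our main result is
$$X_n(f)\ \text{converges in distribution}\iff V(f)<\infty, \tag{0.1}$$
and the limit is then $X(f)$ (Theorem 4.2). If $V(f)=\infty$, no subsequence of $X_n(f)$ is tight, however it is centered. The only hypothesis is that $f$ has no jump at the edges, in the mean sense:
$$\lim_{\varepsilon\to0}\ \varepsilon^{-2}\iint_{(x_0-\varepsilon,\,x_0+\varepsilon)^2}|f(x)-f(y)|\,dx\,dy=0,\qquad x_0=\pm2. \tag{0.2}$$
This hypothesis cannot be omitted (§7).

**Description of the further results.** Write
$$[f]_I^2=\iint_{I\times I}\frac{|f(x)-f(y)|^2}{(x-y)^2}\,dx\,dy,\qquad [f]=[f]_{\mathbb R},$$
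for the $H^{1/2}$ seminorm. The condition $V(f)<\infty$ is equivalent to $[f]_{(-2,2)}<\infty$. If $[f]<\infty$, then (0.2) is automatic and $\langle e^{X_n(f)}\rangle_n\to e^{V(f)/2}$ (Theorem 4.1). The field $\Delta^{(n)}$ converges to $\Delta$ in $H^{-s}(\mathbb R)$ for all $s>0$ (Theorem 4.3). Finally, the law of large numbers holds at the exact rate
$$\sup_x|\bar\lambda(x)-\Omega(x)|=\frac{\log n+O(\log\log n)}{\pi\sqrt n}, \tag{0.3}$$
with the error bounded in $L^1(M_n)$ (Theorem 6.1).

**History of the problem.** The curve $\Omega$ was found in [LoS] and [VeK]. Kerov's theorem has been carried over to other measures and to tableaux, with polynomial observables; see [Sn], [DF], [Ra]. Bogachev and Su [BS] proved that at a fixed point of $(-2,2)$ the variable $\Delta^{(n)}(x)$ is asymptotically Gaussian with variance $\log n/4\pi^2$. They also stated a logarithmic bound for the covariance.

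The widest class of test functions for which we know Kerov's theorem to have been proved is due to Fulman [Fu, Lemma 5]. He treats continuous $\varphi$ of polynomial growth, centered by the mean. This means $f\in C^1$, half a derivative more than (0.1) requires. We know of no earlier converse, and no earlier determination of the constant in (0.3).

**Links with random matrices.** For Haar unitary matrices the central limit theorem in the class $H^{1/2}$ is due to Diaconis and Evans [DE], and its exponential form is the strong Szegő theorem. For Hermitian ensembles, results with $H^{1/2+\varepsilon}$ regularity are obtained in [SW], [LaS], [Zh]. Formula (0.3) is a counterpart of the optimal rigidity theorems of [CFLW] and [BLZ].

**Techniques.** We use Kerov's theorem as an input and prove a sharp uniform estimate. The poissonized Plancherel measure is determinantal, and it stays so when tilted by a linear statistic; this general fact is due to Bufetov [Bu]. We compare the tilted projection with the original one. This yields an exponential inequality, related to that of Breuer and Duits [BD] for bounded functions, and it lets us condition on $|\lambda|=n$ at the cost of a constant factor.

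For (0.3) we follow the Plancherel growth process along the characteristics of Kerov's Burgers equation [Ke3]. Characteristics are used in this way for Dyson Brownian motion in [HL] and [BLZ]. The comparison with a Gaussian maximum is a Lindeberg argument with a smoothed maximum, as in [Ch].

**Organization of the paper.** Kernel estimates are collected in §1, and tilted measures are studied in §2. The uniform bound is proved in §3 and applied in §4. The converse occupies §5. Formula (0.3) is proved in §6, which uses only Propositions 1.1 and 2.1 from the earlier sections. The letters $C,c$ denote positive absolute constants.

## §1. Linear statistics and the discrete Bessel kernel

Let $\mathbb Z'=\mathbb Z+\frac12$, $\mathcal L(\lambda)=\{\lambda_i-i+\frac12\}_{i\ge1}$ and $\nu_a(\lambda)=\mathbf 1_{a\in\mathcal L(\lambda)}-\mathbf 1_{a<0}$. At most $2\sqrt{|\lambda|}$ of the $\nu_a$ are nonzero. For a function $g$ on $\mathbb Z'$ put $S_g=\sum_a g(a)\nu_a$. The choice $g(a)=a$ gives $S_g=|\lambda|$.

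Given $\tau>0$, we always write $t=\sqrt\tau$, and we set
$$\sigma_\lambda(x)=\tfrac12(\lambda(x)-|x|),\quad s_\tau(x)=\tfrac12(t\,\Omega(x/t)-|x|),\quad h_\tau=\sigma_\lambda-s_\tau,\quad Z(f)=-\int f\,h_\tau'\,dx .$$
On the cell $(a-\frac12,a+\frac12)$ we have $\sigma_\lambda'=-\nu_a$. Hence $Z(f)=S_{\check f}+\text{const}$, where $\check f(a)$ is the average of $f$ over this cell. For $\tau=n=|\lambda|$ we have $\Delta^{(n)}(x)=h_n(tx)$ and $X_n(f)=Z(f(\cdot/t))$. Note that $[f(\cdot/t)]=[f]$.

Let $\mathbb P_\tau=\sum_m e^{-\tau}\frac{\tau^m}{m!}M_m$ be the poissonized measure, with expectation $\mathbb E_\tau$. Abbreviate the Bessel function $J_k(2t)$ to $J_k$. By [BOO, Theorem 2, Proposition 2.9] and [Jo], under $\mathbb P_\tau$ the set $\mathcal L(\lambda)$ is determinantal with kernel
$$K(a,b)=\sum_{j\in\mathbb Z',\,j>0}J_{a+j}J_{b+j}=t\,\frac{J_{a-1/2}J_{b+1/2}-J_{a+1/2}J_{b-1/2}}{a-b}. \tag{1.1}$$
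The vectors $(J_{a+j})_a$, $j\in\mathbb Z'$, form an orthonormal basis of $\ell^2(\mathbb Z')$, so $K$ is an orthogonal projection. From $\sum_kJ_ke^{ik\theta}=e^{2it\sin\theta}$ one gets Graf's formula
$$\sum_{a\in\mathbb Z'}e^{i\phi a}J_{a+j}J_{a+j'}=e^{-i\phi(j+j')/2}\,i^{\,j'-j}J_{j'-j}\big(4t\sin\tfrac\phi2\big). \tag{1.2}$$

We identify a bounded function $u$ on $\mathbb Z'$ with a multiplication operator. For a real orthogonal projection $P$ put
$$\|u\|_P^2=\|[u,P]\|_{HS}^2=\sum_{a,b}|u(a)-u(b)|^2P(a,b)^2=2\|(1-P)uP\|_{HS}^2 .$$

**Proposition 1.1.** *For all $\tau>0$ we have $\sup|\mathbb E_\tau h_\tau|\le C$ and $[\mathbb E_\tau h_\tau]\le C$. Consequently $|\mathbb E_\tau Z(f)|\le C[f]$ for $f\in C_c^\infty$.*

*Proof.* Since $K(a,a)=\sum_{k>a}J_k^2$, the second derivative of $\mathbb E_\tau h_\tau$ is $\sum_kJ_k^2\delta_k$ minus the arcsine law on $[-2t,2t]$. By (1.2), its Fourier transform is
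$$D(\omega)=J_0(4t\sin\tfrac\omega2)-J_0(2t\omega).$$
We have $|D|\le2$. Since $J_0(u)$ and $J_0'(u)$ are $O(|u|^{-1/2})$, we also have $|D(\omega)|\le C|t\omega|^{-1/2}\min(1,t|\omega|^3)$ for $|\omega|\le1$. The substitution $\omega=t^{-1/3}y$ now shows that $\int\omega^{-2}|D|$ and $\int|\omega|^{-3}D^2$ are bounded uniformly in $t$. This gives the first two claims. The last follows from $|\int f'h|\le C[f][h]$. ∎

In the rest of this section $t\ge1$. Put $J^\pm(a)=J_{a-1/2}\pm J_{a+1/2}$, $d_\pm(a)=t^{1/3}+|a\mp2t|$ and $\rho=(d_+/d_-)^{1/2}$.

**Lemma 1.2.** *We have $tJ^\pm(a)^2\le C\rho(a)^{\mp1}$ for all $a\in\mathbb Z'$.*

*Proof.* The reflection $a\mapsto-a$ exchanges $|J^+|$ with $|J^-|$ and $\rho$ with $1/\rho$, so let $a>0$. Then $\rho\asymp\delta:=\min(1,(d_+/t)^{1/2})$, and $t\delta^3\ge1$. With $\psi(\phi)=2t\sin\phi-a\phi$,
$$|J^+|\le\Big|\int_0^\pi e^{i\psi}\cos\tfrac\phi2\,d\phi\Big|,\qquad |J^-|\le\Big|\int_0^\pi e^{i\psi}\sin\tfrac\phi2\,d\phi\Big| .$$
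The derivative $\psi'$ is monotone on $[0,\pi]$, so van der Corput's first and second derivative tests apply.

On $[2\pi/3,\pi]$ we have $|\psi'|\ge t$, and on $[\delta/2,2\pi/3]$ we have $|\psi''|\ge ct\delta$. On $[0,\delta/2]$ we have $|\psi'|\ge t\delta^2/4$ if $|a-2t|\ge t^{1/3}$; otherwise this interval has length $O(t^{-1/3})$. Thus $|\int_Ie^{i\psi}|\le C(t\delta)^{-1/2}$ for every interval $I\subset[0,\pi]$. By the second mean value theorem this proves the bound for $J^+$. It also shows that $[0,\min(3\delta,\pi)]$ contributes $O((\delta/t)^{1/2})$ to $J^-$.

For $\phi\ge3\delta$ we have $-\psi'\ge4t\sin^2\frac\phi2-2t\delta^2\ge ct\phi^2$. So an interval $[\alpha,2\alpha]\cap[0,\pi]$ with $\alpha\ge3\delta$ contributes $O(1/t\alpha)$ to $J^-$. The dyadic sum is $O(1/t\delta)=O((\delta/t)^{1/2})$. ∎

**Proposition 1.3.** *If $I$ is an interval and $1\le|I|\le R$, then*
$$\sum_{a\in I}\ \sum_{b:\ R/2<|a-b|\le R}K(a,b)^2\le C(|I|/R)^{1/2}.$$

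*Proof.* We have $(a-b)K(a,b)=\frac t2(J^-(a)J^+(b)-J^+(a)J^-(b))$. Put $d=\min(d_+,d_-)$. For $|a-b|\le R$, Lemma 1.2 gives
$$(a-b)^2K(a,b)^2\le C\Big(\frac{\rho(a)}{\rho(b)}+\frac{\rho(b)}{\rho(a)}\Big)\le C\Big(1+\frac R{d(a)}\Big)^{1/2}\Big(1+\frac R{d(b)}\Big)^{1/2}.$$
The sum of $(1+R/d)^{1/2}$ over an interval of length $l\in[1,2R]$ is at most $C(lR)^{1/2}$. Apply this first in $b$ and then in $a$. ∎

**Lemma 1.4.** *For $|\phi|\le\pi$ we have $\|e^{i\phi a}\|_K^2\ge ct|\phi|-C$.*

*Proof.* By (1.2), the left side is $\sum_m|m|J_m(u)^2$ with $u=4t\sin\frac\phi2$. By Parseval's identity, $\sum m^2J_m(u)^2=u^2/2$ and $\sum m^4J_m(u)^2=3u^4/8+u^2/2$. Hölder's inequality gives $\sum|m|J_m(u)^2\ge c|u|$ for $|u|\ge1$. ∎

## §2. Tilted measures and depoissonization

For a bounded real $g$ on $\mathbb Z'$, let $\mathbb P^g$ be the probability measure proportional to $e^{S_g}\mathbb P_\tau$. Let $P_g$ be the orthogonal projection onto $e^{g/2}\operatorname{Ran}K$, and put
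$$Q_g=e^{g/2}Ke^{-g/2},\qquad \mathcal E(g)=\sum_{a,b}\big(\cosh(g(a)-g(b))-1\big)K(a,b)^2 .$$

**Proposition 2.1.** *The measure $\mathbb P^g$ is determinantal with kernel $P=P_g$. For bounded $u,v$,*
$$\operatorname{Cov}^g(S_u,S_v)=\operatorname{tr}\big(Pu(1-P)vP\big),\qquad (1-P)vP=(1-P)[v,Q_g]P. \tag{2.1}$$
*Moreover, $\|P_g-K\|_{HS}^2\le2\mathcal E(g)$.*

*Proof.* The operator $W=e^{g/2}(Ke^gK)^{-1/2}$ is an isometry of $\operatorname{Ran}K$ onto $\operatorname{Ran}P$. If $g$ and $u-1$ are finitely supported, then, with the first three determinants taken on $\operatorname{Ran}K$,
$$\mathbb E^g\prod_{a\in\mathcal L}u(a)=\frac{\det(Kue^gK)}{\det(Ke^gK)}=\det(W^*uW)=\det(1+(u-1)P).$$
For general bounded $g$, truncate its support. The measures converge by dominated convergence, and the projections converge strongly.

The covariances $\operatorname{Cov}^g(\nu_a,\nu_b)=\delta_{ab}P(a,a)-P(a,b)^2$ are absolutely summable, because $\sum_aP(a,a)(1-P(a,a))\le\mathbb E^g\sum_a|\nu_a|<\infty$. Summing them gives the first identity in (2.1).

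The operator $Q=Q_g$ is an idempotent with the same range as $P$, so $QP=P$ and $(1-P)Q=0$. This gives the second identity. It also gives $(1-P)K=(1-P)(K-Q)$ and $(1-K)P=(1-K)(Q-K)P$. Therefore
$$\|P-K\|_{HS}^2=\|(1-P)K\|_{HS}^2+\|(1-K)P\|_{HS}^2\le2\sum_{a,b}\big(e^{(g(a)-g(b))/2}-1\big)^2K(a,b)^2 .$$
Symmetrizing in $a,b$ bounds the last sum by $\mathcal E(g)$. ∎

**Corollary 2.2.** *We have $\log\mathbb E_\tau e^{S_g}\le\mathbb E_\tau S_g+\mathcal E(g)$.*

*Proof.* By (2.1), the second derivative of $s\mapsto\log\mathbb E_\tau e^{sS_g}$ is at most
$$\|[g,Q_{sg}]\|_{HS}^2=\sum_{a,b}(g(a)-g(b))^2\cosh\big(s(g(a)-g(b))\big)K(a,b)^2.$$
Integrate twice. ∎

**Lemma 2.3.** *For any real function $v$ on $\mathbb Z'$ we have $|\mathbb E^ge^{iS_v}|\le\exp(-\frac14\|e^{iv}\|_{P_g}^2)$.*

*Proof.* Let $P=P_g$ and $u=e^{iv}$. If $v$ is finitely supported, then, with determinants on $\operatorname{Ran}P$,
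$$|\mathbb E^ge^{iS_v}|^2=|\det PuP|^2=\det\big(1-P\bar u(1-P)uP\big)\le\exp\big(-\|(1-P)uP\|_{HS}^2\big).$$
The general case follows by truncation and Fatou's lemma. ∎

**Proposition 2.4 (Depoissonization).** *Let $\tau=n\ge1$.*

(i) *For bounded real $g$, $\ \langle e^{S_g}\rangle_n\le C\,(1+\|P_g-K\|_{HS}^2)\,\mathbb E_\tau e^{S_g}$.*

(ii) *For any real $v$, $\ |\langle e^{iS_v}\rangle_n|\le C\exp\big(-\frac18\min_\phi\|e^{i(v+\phi a)}\|_K^2\big)$.*

*Proof.* We use $\mathbb P_\tau(|\lambda|=n)\ge c/t$ and $\mathbf 1_{|\lambda|=n}=\frac1{2\pi}\int_{-\pi}^\pi e^{i\phi(|\lambda|-n)}d\phi$.

(i) Put $D=\|P_g-K\|_{HS}^2$. For unimodular $u$ we have $\|u\|_{P_g}^2\ge\frac12\|u\|_K^2-4D$. By Lemmas 2.3 and 1.4,
$$\mathbb P^g(|\lambda|=n)\le\int_{-\pi}^\pi\min\big(1,e^{C+D-ct|\phi|}\big)\,d\phi\le C(1+D)/t .$$
It remains to note that $\langle e^{S_g}\rangle_n=\mathbb E_\tau e^{S_g}\cdot\mathbb P^g(|\lambda|=n)/\mathbb P_\tau(|\lambda|=n)$.

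(ii) The function $m(\phi)=\|e^{i(v+\phi a)}\|_K$ is continuous and $2\pi$-periodic. Let $\phi_0$ minimize it. By the Leibniz rule for commutators, $\|e^{i(\phi-\phi_0)a}\|_K\le m(\phi)+m(\phi_0)\le2m(\phi)$. Hence
$$m(\phi)^2\ge\tfrac12m(\phi_0)^2+\tfrac18\|e^{i(\phi-\phi_0)a}\|_K^2 .$$
By Lemma 2.3, $|\langle e^{iS_v}\rangle_n|\le Ct\int e^{-m(\phi)^2/4}d\phi$, the integral being over a period. Now apply Lemma 1.4. ∎

**Corollary 2.5.** *For $t=\sqrt n$ and $a\ge2t-1$ we have $\langle|\nu_{\pm a}|\rangle_n\le Ct^{-1/3}e^{-(a-2t)t^{-1/3}}$. In particular, for $A\ge0$, the function $\Delta^{(n)}$ is supported in $|x|\le2+At^{-2/3}$ with probability $1-O(e^{-A})$.*

*Proof.* Take $g=s\mathbf 1_{\{a\}}$. The ranges of $P_g$ and $K$ have a common subspace of codimension at most one, so $\|P_g-K\|_{HS}^2\le2$. Divide (i) by $e^s$ and let $s\to\infty$. This gives $\langle\nu_a\rangle_n\le CK(a,a)=C\sum_{k>a}J_k^2$.

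Cauchy's formula for $e^{t(z-1/z)}$ on the circle $|z|=\exp(t^{-1/3})$ gives $|J_k|\le Ct^{-1/3}e^{-(k-2t)t^{-1/3}}$. Summing over $k>a$ proves the bound for $\nu_a$. The bound for $\nu_{-a}$ follows by transposing the diagram. ∎

## §3. The exponential bound

**Proposition 3.1.** *For $\tau\ge1$ and $p\ge2$,*
$$\sum_{a,b}|\check f(a)-\check f(b)|^pK(a,b)^2\le(Cp\,[f])^p .$$

*Proof.* Consider the dyadic intervals $I$ of length at least 1, and let $m_I$ be the average of $f$ over $I$. Put $\delta_I=\max|m_I-m_{I'}|$, where $I'$ is the parent of $I$ or one of its two neighbors of the same length. With $3I$ the concentric triple of $I$,
$$\delta_I^2\le C|I|^{-2}\iint_{3I\times3I}|f(x)-f(y)|^2dx\,dy,\qquad \sum_I|I|^{-2}\mathbf 1_{x,y\in3I}\le\frac C{(x-y)^2}. \tag{3.1}$$
Hence $\sum\delta_I^2\le C[f]^2$.

For $a\ne b$, let $R$ be the power of 2 with $R/2<|a-b|\le R$. The dyadic intervals of length $R$ containing $a$ and $b$ are equal or adjacent. Therefore
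$$|\check f(a)-\check f(b)|\le\sum_{I\ni a,\ |I|\le R}\delta_I+\sum_{I\ni b,\ |I|\le R}\delta_I . \tag{3.2}$$
Group the terms according to the ratio $R/|I|=2^j$, and apply Minkowski's inequality in $\ell^p$ with the weight $K(a,b)^2$. By Proposition 1.3, the norm of the left side of (3.2) is at most
$$2\sum_{j\ge0}\Big(C\,2^{-j/2}\sum_I\delta_I^p\Big)^{1/p}\le Cp\Big(\sum_I\delta_I^2\Big)^{1/2}\le Cp\,[f].\qquad∎ \tag{3.3}$$

We shall use the standard fact that $C_c^\infty(\mathbb R)$ is dense in $\{f:[f]<\infty\}$ for the seminorm $[\,\cdot\,]$.

**Theorem 3.2.** *There are absolute constants $c_0,C>0$ such that $\langle e^{X_n(f)}\rangle_n\le C$ for all $n$ whenever $[f]<c_0$. In particular,*
$$\langle X_n(f)^2\rangle_n\le C[f]^2. \tag{3.4}$$
*For every $f$ with $[f]<\infty$ we have $\sup_n\langle e^{X_n(f)}\rangle_n<\infty$.*

*Proof.* Let $f\in C_c^\infty$, and let $g$ be the sequence of cell averages of $f(\cdot/t)$. Propositions 1.1, 2.1, 2.4(i) and Corollary 2.2 give
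$$\langle e^{X_n(f)}\rangle_n\le C(1+\mathcal E(g))\,e^{\mathcal E(g)+C[f]}. \tag{3.5}$$
By Proposition 3.1, $\mathcal E(g)\le\sum_{p\ge2}(Cp[f])^p/p!$, which is bounded for $[f]<c_0$. For each fixed diagram, $X_n(f)$ is continuous with respect to $[f]$. So the first claim extends to all $f$ by density, and (3.4) follows by applying it to multiples of $\pm f$.

Proposition 3.1 with $p=2$ also gives $\mathcal E(g)\le Ce^{2\|f\|_\infty}[f]^2$. So (3.5) proves the last claim for $f\in C_c^\infty$. In general, write $f=f_1+f_2$ with $f_1\in C_c^\infty$ and $[f_2]<c_0/2$, and use the Cauchy–Schwarz inequality. ∎

The same chaining gives a lemma needed in §5.

**Lemma 3.3.** *Let $f$ be a real measurable function on a bounded interval $I_0$. If*
$$\iint_{I_0\times I_0}\frac{\min(1,|f(x)-f(y)|^2)}{(x-y)^2}\,dx\,dy<\infty,$$
*then $[f]_{I_0}<\infty$.*

*Proof.* Use the dyadic subintervals of $I_0$ of all lengths. Let $m_I$ now be a median of $f$ on $I$, and define $\delta_I$ as before, with $I'\subset I_0$. On at least a quarter of $I\times I'$ we have $|f(x)-f(y)|\ge|m_I-m_{I'}|$. As in (3.1), it follows that $\sum\min(1,\delta_I^2)<\infty$. Only finitely many $\delta_I$ exceed 1, so $\sum\delta_I^2<\infty$.

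For almost every $x$, the medians converge to $f(x)$ as $I$ shrinks to $x$. So (3.2) holds for $|f(x)-f(y)|$ almost everywhere. The measure $(x-y)^{-2}dx\,dy$ gives mass at most $4|I|/R$ to the set $\{x\in I,\ R/2<|x-y|\le R\}$. Hence the computation (3.3) applies with $p=2$. ∎

## §4. The central limit theorem

**Theorem 4.1 (Central limit theorem, exponential form).** *If $[f]<\infty$, then $V(f)\le C[f]^2$ and $X_n(f)\to X(f)$ in distribution. Moreover, $\langle e^{\gamma X_n(f)}\rangle_n\to e^{\gamma^2V(f)/2}$ for all $\gamma\in\mathbb C$.*

*Proof.* Consider the functions $\chi q$, where $q$ is a polynomial and $\chi\in C_c^\infty$ equals 1 on $[-3,3]$. They form a dense subspace, by the Weierstrass theorem in $C^1$. By Corollary 2.5, $X_n(\chi q)=X_n(q)$ with probability tending to 1. So Kerov's theorem gives $X_n(f)\to X(f)$ on this subspace, and (3.4) gives $V(f)\le C[f]^2$ there.

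Each $\hat f_k$, $k\ge1$, is continuous with respect to $[f]$, by the embedding $H^{1/2}(-2,2)\subset L^3$. Hence $V(f)\le C[f]^2$ for all $f$. This bound and (3.4) extend the convergence in distribution to all $f$ with $[f]<\infty$. Theorem 3.2, applied to real multiples of $f$, gives the uniform integrability needed for the last claim. ∎

**Theorem 4.2 (Central limit theorem, optimal form).** *Let a real $f\in L^1_{\rm loc}(\mathbb R)$ satisfy (0.2). The following are equivalent:*

(a) $V(f)<\infty$;

(b) $[f]_{(-2,2)}<\infty$;

(c) *$X_n(f)$ converges in distribution;*

(d) *for some constants $c_n$, a subsequence of $X_n(f)-c_n$ is tight.*

*In this case the limit is $X(f)$, and the convergence is joint for finitely many such $f$.*

*Proof.* Assume (a). Then $f(2\cos\theta)\in H^{1/2}(\mathbb R/2\pi\mathbb Z)$. For $x=2\cos\theta$ and $y=2\cos\theta'$ with $\theta,\theta'\in(0,\pi)$,
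$$\frac{dx\,dy}{(x-y)^2}\le\frac{d\theta\,d\theta'}{4\sin^2\frac{\theta-\theta'}2}.$$
This gives (b).

Assume (b). By reflection at $\pm2$ and a cutoff, there is a function $f^*$ with $[f^*]<\infty$ and $f^*=f$ on $(-2,2)$. Theorem 4.1 gives (a) and $X_n(f^*)\to X(f)$. By the Cauchy–Schwarz inequality, $f^*$ satisfies (0.2). Hence so does $u=f-f^*$. Since $u$ vanishes on $(-2,2)$, this means that
$$\varepsilon^{-1}\int_{2<|x|<2+\varepsilon}|u(x)|\,dx\to0 .$$
Fix $A>0$. By Corollary 2.5, off an event of probability $O(e^{-A})$, the variable $|X_n(u)|$ is bounded by
$$\int_{2t<|x|<2t+At^{1/3}}|u(x/t)|\,|\sigma'_\lambda(x)|\,dx .$$
By the same corollary, this integral has expectation at most $Ct^{2/3}\int_{2<|x|<2+At^{-2/3}}|u|$, which tends to 0. So $X_n(u)\to0$ in probability, and (c) holds with the limit $X(f)$. Joint convergence follows by linearity.

Clearly (c) implies (d). That (d) implies (b) is Theorem 5.1 below. ∎

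**Theorem 4.3.** *For every $s>0$, $\Delta^{(n)}\to\Delta$ in distribution in $H^{-s}(\mathbb R)$.*

*Proof.* Let $B_n$ be the event that $\Delta^{(n)}$ is supported in $[-3,3]$. Its probability tends to 1. Fix $\chi$ as above and put $f_\omega(x)=\chi(x)(1-e^{-i\omega x})/(i\omega)$. On $B_n$, the Fourier transform of $\Delta^{(n)}$ at $\omega$ equals $X_n(f_\omega)$. We have
$$[f_\omega]^2\le C\|f_\omega\|_2\|f_\omega'\|_2\le C/(1+|\omega|).$$
By (3.4), $\sup_n\langle\mathbf 1_{B_n}\|\Delta^{(n)}\|_{H^{-s/2}}^2\rangle_n<\infty$. For distributions supported in $[-3,3]$, the embedding $H^{-s/2}\subset H^{-s}$ is compact. So the sequence is tight in $H^{-s}$, and Kerov's theorem identifies the limit. ∎

## §5. The converse

Condition (0.2) is not needed in this section.

**Theorem 5.1.** *Let $f\in L^1_{\rm loc}(\mathbb R)$ be real. If $X_n(f)-c_n$ is tight along a subsequence, then $[f]_{(-2,2)}<\infty$.*

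*Proof.* All limits are taken along the subsequence. Let $g_n$ be the sequence of cell averages of $f(\cdot/t)$. By tightness, there is $s_0>0$ such that $|\langle e^{isX_n(f)}\rangle_n|\ge\frac12$ for $|s|\le s_0$. Fix such an $s$. Proposition 2.4(ii) provides $\phi_n\in[-\pi,\pi]$ such that
$$u_n(a)=e^{isg_n(a)+i\phi_na}\quad\text{satisfies}\quad\|u_n\|_K\le C .$$
Pass to a further subsequence with $t\phi_n\to\kappa\in[-\infty,\infty]$. Put $v(x)=e^{isf(x)+i\kappa x}$ if $\kappa$ is finite, and $v=0$ otherwise.

*Step 1.* We claim that for an interval $I$ with closure in $(-2,2)$, and $j,j'\in\{\pm\frac12\}$,
$$\sum_{a\in tI}u_n(a)J_{a+j}J_{a+j'}\to\int_Iv(x)\Big(\frac x2\Big)^{|j-j'|}\frac{dx}{\pi\sqrt{4-x^2}} . \tag{5.1}$$
By Lemma 1.2, $J_k^2=O(1/t)$ when $k/t$ stays in a compact subset of $(-2,2)$. Also, cell averages converge to $f$ in $L^1_{\rm loc}$. So it suffices to prove the claim with $\mathbf 1_Ie^{isf}$ replaced by a function in $C_c^\infty(-2,2)$.

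Write that function as a Fourier integral, apply (1.2), and use dominated convergence. If $\kappa$ is infinite, the Bessel factor tends to 0. If $\kappa$ is finite, the claim follows from $i^mJ_m(2\omega)=\frac1\pi\int_0^\pi e^{2i\omega\cos\theta}\cos m\theta\,d\theta$. The same argument gives (5.1) with $u_n$ and $v$ replaced by 1.

*Step 2.* Let $I,I'$ be two such intervals and $d=\operatorname{diam}(I\cup I')$. On $tI\times tI'$, formula (1.1) gives
$$K(a,b)^2\ge d^{-2}(J_{a-1/2}J_{b+1/2}-J_{a+1/2}J_{b-1/2})^2\qquad(a\neq b).$$
Expand the square, write $|u_n(a)-u_n(b)|^2=2-2\operatorname{Re}u_n(a)\overline{u_n(b)}$, and use (5.1). We obtain
$$\liminf\sum_{tI\times tI'}|u_n(a)-u_n(b)|^2K(a,b)^2\ge\frac1{2\pi^2d^2}\iint_{I\times I'}\frac{\big(2-2\operatorname{Re}v(x)\overline{v(y)}\big)(4-xy)}{\sqrt{(4-x^2)(4-y^2)}}\,dx\,dy .$$
Here $4-xy\ge\sqrt{(4-x^2)(4-y^2)}$. Sum over finitely many disjoint rectangles and refine. By Fatou's lemma,
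$$\iint_{(-2,2)^2}\frac{2-2\operatorname{Re}v(x)\overline{v(y)}}{(x-y)^2}\,dx\,dy<\infty .$$
This rules out $v=0$. So $\kappa$ is finite, and $[e^{isf}]_{(-2,2)}<\infty$.

*Step 3.* This holds for every $|s|\le s_0$. Hence $[e^{isf}]_{(-2,2)}$ is bounded for $s$ in some set $E\subset[-s_0,s_0]$ of positive measure. The function $y\mapsto\int_E|e^{isy}-1|^2ds$ is continuous and positive for $y\ne0$. It is comparable to $y^2$ near 0 and tends to $2|E|$ at infinity. So it is at least $c_E\min(1,y^2)$ for some $c_E>0$. Integrating $[e^{isf}]_{(-2,2)}^2$ over $E$ gives the hypothesis of Lemma 3.3. ∎

## §6. The uniform distance to the limit shape

**Theorem 6.1.** *For $n\ge3$ and either sign,*
$$\Big\langle\,\Big|\sup_x\big(\pm(\bar\lambda(x)-\Omega(x))\big)-\frac{\log n}{\pi\sqrt n}\Big|\,\Big\rangle_n\le C\,\frac{\log\log n}{\sqrt n}.$$

The proof is given at the end of the section. We may assume that $n$ is large.

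We use the following facts from [Ke2], [Ke3]; see also [IO, §8]. The transition measure $\mu_\lambda$ is a probability measure on the local minima of $\lambda(\cdot)$, with
$$\int\frac{\mu_\lambda(dx)}{z-x}=\frac1z\exp\int\frac{\sigma_\lambda(y)\,dy}{(z-y)^2}.$$
The same formula relates $s_\tau$ to the semicircle law on $[-2t,2t]$. Starting from the empty diagram, add boxes one by one, each at a point $x$ drawn from $\mu_\lambda$. The $m$-th diagram $\lambda^{(m)}$ then has law $M_m$. Adding a box at $x$ adds $T(\cdot-x)$ to $\sigma_\lambda$, where $T(y)=(1-|y|)_+$.

We run this chain with an independent Poisson clock of rate one. At time $\tau$ the diagram has law $\mathbb P_\tau$. Let $\mu_\tau$ be its transition measure and $G_\tau$ the Cauchy transform of $\mu_\tau$. Let $G^0_\tau$ be the Cauchy transform of the semicircle law on $[-2t,2t]$. Differentiation shows that $\partial_\tau s_\tau$ is the density of this law. Also $G_\tau^0(w+\tau/w)=1/w$ for $|w|^2>\tau$.

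For $z=x+i\eta$ with $\eta>0$, put
$$\Phi_\tau(z)=\int\frac{h_\tau(y)}{z-y}\,dy,\qquad \ell_\tau=-\Phi_\tau',\qquad H_\tau=-\operatorname{Im}\Phi_\tau .$$
Then $G_\tau=G_\tau^0e^{\ell_\tau}$, and $H_\tau/\pi$ is the Poisson integral of $h_\tau$. Moreover,
$$H_\tau(z)=Z\Big(\arctan\frac{\cdot-x}\eta\Big),\qquad \partial_\eta H_\tau=\operatorname{Re}\ell_\tau,\qquad \eta\,\ell_\tau(z)=Z(r_z),\quad r_z(y)=\frac\eta{z-y}. \tag{6.1}$$

**Proposition 6.2.** *Let $\tau>0$, $\eta\ge1$, and let $f$ be bounded and real. Under the measure proportional to $e^{Z(f)}\mathbb P_\tau$, the mean of $\ell_\tau(z)$ has modulus at most $C(1+\|f\|_\infty)/\eta$.*

*Proof.* For $f=0$ this follows from Proposition 1.1. Let $r$ be the restriction of $r_z$ to $\mathbb Z'$. Since $\sum_a|r(a)-\check r_z(a)|\le C$, it suffices to show that the tilt changes the mean of $S_r$ by at most $2\|f\|_\infty$.

The commutator $[r,K]$ has kernel $\eta(a-b)K(a,b)/((z-a)(z-b))$, so its rank is at most 2 by (1.1). The same then holds for $[r,Q_g]$, for any bounded real $g$. By (2.1), the operator $(1-P_g)rP_g$ has rank at most 2, and its norm is at most 1. Hence $|\operatorname{Cov}^g(S_{\check f},S_r)|\le2\|f\|_\infty$. Integrate this along $g=s\check f$, $0\le s\le1$. ∎

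Differentiate the logarithms of the expectations below in a parameter, and use (6.1) and Proposition 6.2. For $\alpha\in\mathbb C$, real $|\gamma|\le4$ and $1\le\eta\le\eta'$ this gives
$$\mathbb E\,e^{Z(f)+\operatorname{Re}(\alpha\eta\ell_\tau(z))}\le e^{C|\alpha|(1+\|f\|_\infty+|\alpha|)}\,\mathbb E\,e^{Z(f)}, \tag{6.2}$$
$$\mathbb E\,e^{\gamma H_\tau(x+i\eta)}\le(\eta'/\eta)^C\,\mathbb E\,e^{\gamma H_\tau(x+i\eta')}. \tag{6.3}$$
Since $|H_n(x+i\eta')|\le(|\lambda|+n)/\eta'$, inequality (6.3) with $\eta'=\max(\eta,n)$ yields
$$\mathbb E\,e^{\gamma H_n(z)}\le Cn^C\qquad(\eta\ge1,\ |\gamma|\le4). \tag{6.4}$$

Fix $p=\lceil\log n\rceil$ and $L=\log^3n$, and let $\|\cdot\|_p$ be the $L^p$ norm of a random variable. By (6.2) with $f=0$, the variable $\eta\ell_\tau(z)$ is uniformly subgaussian. So for $\eta\ge L$ we have $\|\ell_\tau\|_{4p}\le C\sqrt p/\eta$ and $\|e^{|\ell_\tau|}\|_{2p}\le C$. Consequently
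$$\|e^{\ell_\tau}-1-\ell_\tau\|_p\le\frac{Cp}{\eta^2},\qquad \|G_\tau-G_\tau^0\|_p+\eta\,\|(G_\tau-G_\tau^0)'\|_p\le\frac{C\sqrt p}\eta\,|G_\tau^0(z)| . \tag{6.5}$$
For the derivative we used Cauchy's formula on the circle of radius $\eta/2$, and the bound $|(\log G_\tau^0)'|\le1/\eta$.

**Definition 6.3.** Let $w=re^{i\theta}$ with $r^2>n$ and $0<\theta\le\pi/2$. For $0\le\tau\le n$ put
$$z_\tau=w+\tau/w,\qquad \eta_\tau=\operatorname{Im}z_\tau=(r^2-\tau)\sin\theta/r .$$
Call $w$ *admissible* if $\eta_n\sin\theta\ge L$. Call a random process $R_\tau$ *negligible* if $\|R_\tau\|_p\le Cp/(r\eta_\tau^2)$. For admissible $w$ we have $\int_0^nd\tau/(r\eta_\tau^2)\le1/L$. So the time integral of a negligible process has $L^p$ norm at most $Cp/L$.

The arc $\Sigma=\{r^2=n+2L\sqrt n,\ \pi/3\le\theta\le\pi/2\}$ consists of admissible points. When a box is added at $x$ at time $\tau$, the quantity $H_\tau(z_\tau)$ jumps by
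$$\zeta_\tau^w(x)=\int\frac{\eta_\tau\,T(y-x)}{|z_\tau-y|^2}\,dy\in[0,1/\eta_\tau].$$
Let $\mathcal M^w_\tau$ be the martingale obtained by compensating the sum of these jumps. Put
$$c_\tau(w,w')=\frac12\operatorname{Re}\Big(\frac1{w\overline{w'}-\tau}-\frac1{ww'-\tau}\Big),\quad\text{so that}\quad \int_0^nc_\tau\,d\tau=\frac12\log\Big|\frac{1-n/(ww')}{1-n/(w\overline{w'})}\Big| . \tag{6.6}$$

**Proposition 6.4.** *Let $w$ be admissible. Then $\|H_n(z_n)-\mathcal M_n^w\|_p\le Cp/L$, and $\int(\zeta_\tau^w)^3d\mu_\tau$ is negligible. If $w'=w$, or if $w,w'\in\Sigma$, then $\int\zeta_\tau^w\zeta_\tau^{w'}d\mu_\tau-c_\tau(w,w')$ is negligible.*

*Proof.* We have $\zeta_\tau^w(x)=-\operatorname{Im}(z_\tau-x)^{-1}+O(|z_\tau-x|^{-3})$. Also
$$\int|z_\tau-x|^{-3}\mu_\tau(dx)\le|G_\tau(z_\tau)|/\eta_\tau^2,$$
which is negligible by (6.5), since $|G_\tau^0(z_\tau)|=1/r$. This proves the claim about third moments.

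Between jumps, $\frac d{d\tau}\Phi_\tau(z_\tau)=-(1+\ell)/w$, where $\ell=\ell_\tau(z_\tau)$. Up to a negligible term, the jumps of $H_\tau(z_\tau)$ have mean $-\operatorname{Im}G_\tau(z_\tau)=-\operatorname{Im}(e^\ell/w)$ per unit time. So the drift of $H_\tau(z_\tau)$ is $-\operatorname{Im}((e^\ell-1-\ell)/w)$ plus a negligible term. It is negligible by (6.5). As $H_0=0$, the first claim follows.

In the second moments we may likewise replace $\zeta^w_\tau$ by $-\operatorname{Im}(z_\tau-x)^{-1}$. Then use $\operatorname{Im}A\operatorname{Im}B=\frac12\operatorname{Re}(A\bar B-AB)$ and
$$\int\frac{\mu_\tau(dx)}{(z-x)(z'-x)}=-\frac{G_\tau(z)-G_\tau(z')}{z-z'} .$$
For the semicircle law, $z=w+\tau/w$ and $z'=w'+\tau/w'$, the right side equals $1/(ww'-\tau)$. Thus the semicircle law gives exactly $c_\tau(w,w')$. In particular, $c_\tau$ is a positive semidefinite kernel.

The error consists of two difference quotients of $G_\tau-G_\tau^0$. In the one between opposite half-planes, the denominator has modulus at least $\eta_\tau$, and (6.5) applies. For the other, we apply the derivative bound in (6.5) on the segment $[z_\tau,z_\tau']$. If $w'=w$, the segment is a point. If $w,w'\in\Sigma$, then on the segment $\operatorname{Im}z\asymp\eta_\tau$ and $|G_\tau^0|\le\min(\tau^{-1/2},1/\operatorname{Im}z)\le C/r$. ∎

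**Proposition 6.5.** *For all real $x$ we have $\mathbb E\,e^{\pm2\pi h_n(x)}\le\sqrt n\,(\log n)^C$.*

*Proof.* First let $w$ be admissible and $\gamma=\pm2$. The stochastic exponential
$$\mathcal D=\exp\Big(\gamma\mathcal M_n^w-\int_0^n\!\!\int(e^{\gamma\zeta^w_\tau}-1-\gamma\zeta^w_\tau)\,d\mu_\tau\,d\tau\Big)$$
has mean at most 1. By Proposition 6.4 and (6.6),
$$e^{\gamma H_n(z_n)}=\mathcal D\,e^R\,\frac{|1-n/w^2|}{1-n/r^2},\qquad \|R\|_p\le Cp/L .$$
The fraction is at most $C\sqrt n$, because $r-n/r\ge1$. The event $\{R>1\}$ has probability at most $(Cp/L)^p$, which decays faster than any power of $n$. On this event we use the Cauchy–Schwarz inequality and (6.4). Thus
$$\mathbb E\,e^{\pm2H_n(z_n)}\le C\sqrt n . \tag{6.7}$$

Next we pass to the real axis. By symmetry we may take $x\ge0$. Write $z=x+i\eta=w+n/w$ with $|w|^2>n$, and let $\theta=\arg w$. For fixed $x$, the angle $\theta\in(0,\pi/2]$ is a nondecreasing function of $\eta$. With $u=(y-x)/\eta$, formula (6.1) gives
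$$\pi h_n(x)-H_n(z)=Z\big(\arctan\tfrac1u\big),\qquad \Big|\arctan\frac1u-\frac u{1+u^2}\Big|\le\frac C{1+u^2},\qquad r_z=-\frac{u+i}{1+u^2}.$$
Put $\chi_0(y)=\frac12(1-\Omega'(y/\sqrt n))\geq 0$. Since $-h_n'+\chi_0=\frac12(1-\lambda'(y))\ge0$, we have $|h_n'|\le-h_n'+2\chi_0$. The function $\theta(z)$ is the bounded harmonic extension of $\pi\chi_0$, so $\int\chi_0\,(1+u^2)^{-1}dy=\eta\theta$. Hence there are absolute constants $\alpha_\pm\in\mathbb C$ with
$$\pm\pi h_n(x)\le\pm H_n(z)+\operatorname{Re}(\alpha_\pm\eta\,\ell_n(z))+C\eta\theta .$$

Choose $\eta\ge1$ so that $\eta\sin\theta=1$. By (6.2) and (6.3),
$$\mathbb E\,e^{\pm2\pi h_n(x)}\le C\,\mathbb E\,e^{\pm2H_n(x+i\eta)}\le CL^C\,\mathbb E\,e^{\pm2H_n(x+iL\eta)} .$$
The point $x+iL\eta$ comes from an admissible $w$, so (6.7) applies. ∎

**Proposition 6.6.** *We have $\mathbb E\sup_x(\pm h_n(x))\ge\frac1{2\pi}\log n-C\log\log n$.*

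*Proof.* We treat the plus sign; for the other, replace $\mathcal M$ by $-\mathcal M$. Put $N=\lfloor\sqrt n/L\rfloor$, and take $w_j\in\Sigma$ with $\arg w_j=\frac\pi2-\frac j{2N}$, $0\le j<N$. Let $\mathcal M_\tau$ and $\zeta_\tau$ be the vectors with components $\mathcal M_\tau^{w_j}$ and $\zeta_\tau^{w_j}$. The maximum of at most $N^2\le n$ nonnegative variables has mean at most $e$ times their largest $L^p$ norm. Since $H_n/\pi$ is an average of $h_n$, Proposition 6.4 gives
$$\pi\,\mathbb E\sup h_n\ge\mathbb E\max_j\mathcal M_n^{w_j}-C .$$

Let $\Gamma_\tau\in\mathbb R^N$ be the centered Gaussian process with independent increments and covariance rate $c_{jk}=c_\tau(w_j,w_k)$. Put $F(y)=p^{-1}\log\sum_je^{py_j}$, so that $0\le F(y)-\max_jy_j\le1$. The gradient of $F$ is a probability vector, and $\sum_{j,k}|\partial_{jk}F|\le2p$. If $p\max_j|\zeta_j|\le1$, the components of the gradient change by bounded factors between $y$ and $y+\zeta$. So the remainder in the second-order Taylor formula for $F(y+\zeta)$ is at most $Cp^2\sum_j\partial_jF(y)|\zeta_j|^3$.

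By averaging, $\psi(\tau,y)=\mathbb EF(y+\Gamma_n-\Gamma_\tau)$ has the same three properties. It solves $\partial_\tau\psi=-\frac12\sum c_{jk}\partial_{jk}\psi$. Dynkin's formula for $\psi(\tau,\mathcal M_\tau)$ therefore gives
$$|\mathbb EF(\mathcal M_n)-\mathbb EF(\Gamma_n)|\le\int_0^n\mathbb E\Big(p\max_{j,k}\Big|\int\zeta^{w_j}_\tau\zeta^{w_k}_\tau d\mu_\tau-c_{jk}\Big|+Cp^2\max_j\int(\zeta_\tau^{w_j})^3d\mu_\tau\Big)d\tau .$$
By Proposition 6.4, the right side is at most $Cp^3/L\le C$.

By (6.6), the vector $\sqrt2\,\Gamma_n$ has covariance $\log\frac N{1+|j-k|}+O(1)$, uniformly in $j,k$. By Ding, Roy and Zeitouni [DRZ, Theorem 1.2], a centered Gaussian vector with such a covariance has expected maximum $\sqrt2\log N-\frac3{2\sqrt2}\log\log N+O(1)$. Hence $\mathbb E\max_j\Gamma_n^j\ge\frac12\log n-C\log\log n$. ∎

*Proof of Theorem 6.1.* Put $m=\frac1{2\pi}\log n$ and $Y^\pm(\lambda)=\sup_x(\pm(\sigma_\lambda-s_n))$. The function $h_n$ is Lipschitz. On each of the rays $|x|\ge2\sqrt n$ it is nonnegative and decreases with $|x|$. So $\sup|h_n|$ is within $O(1)$ of the maximum of $|h_n|$ over the integers in $[-2\sqrt n,2\sqrt n]$. Proposition 6.5 gives
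$$\mathbb E\,e^{2\pi\sup|h_n|}\le n(\log n)^C .$$
By Jensen's inequality, $\mathbb E(Y^\pm-m)_+\le C\log\log n$. Together with Proposition 6.6, this yields $\mathbb E|Y^\pm-m|\le C\log\log n$ for the poissonized diagram.

That diagram is $\lambda^{(\mathcal N)}$, where $\mathcal N$ is Poisson with mean $n$ and independent of the chain. The events $\{\mathcal N\ge n\}$ and $\{\mathcal N\le n\}$ each have probability at least $c$. Both $Y^+$ and $Y^-$ are monotone with respect to inclusion of diagrams. So each of the variables $(Y^\pm(\lambda^{(n)})-m)_+$ and $(m-Y^\pm(\lambda^{(n)}))_+$ is bounded by $|Y^\pm(\lambda^{(\mathcal N)})-m|$ on one of these two events. By independence, $\langle|Y^\pm-m|\rangle_n\le C\log\log n$. Finally, $\bar\lambda(x)-\Omega(x)=2n^{-1/2}h_n(\sqrt n\,x)$. ∎

## §7. Discussion

Theorem 4.2 applies to every $\varphi=f'\in L^q_{\rm loc}$ with $q>1$, and to many singular $\varphi$. For a finite positive measure $\varphi$ with compact support in $(-2,2)$, it says that Kerov's theorem holds exactly when $\varphi$ has finite logarithmic energy. Point masses are excluded, in agreement with [BS].

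Some condition at the edges is unavoidable. For $f=\mathbf 1_{(2,\infty)}$ we have $V(f)=0$ and $X_n(f)=\Delta^{(n)}(2)$. This variable is at least 1 when $\lambda_1\ge2\sqrt n+1$. By [BDJ], the probability of that event has a positive limit, so $X_n(f)$ does not tend to $X(f)=0$. We do not claim that (0.2) is the weakest possible condition of this kind.

Theorem 4.3 fails for $s=0$. A Gaussian element of $L^2$ has a square integrable norm, whereas the series for $\mathbb E\int\Delta^2dx$ diverges.

We have not determined the second term in (0.3). The Gaussian maximum used in Proposition 6.6 suggests that the numerator is $\log n-\frac32\log\log n+O(1)$. Our argument loses a multiple of $\log\log n$ at the scales below $L$, so this refinement remains a conjecture.
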